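\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}
\title[A partial converse for E-functions]{A partial converse to the mirror symmetry of E-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The E-function of an isolated hypersurface singularity is a generating function for its exponents. For an invertible polynomial it is mirror symmetric to the E-function of the maximal orbifold of the Berglund--H\"ubsch transpose. We ask whether this property characterizes the polynomial, up to $\mu$-constant deformation, among all isolated singularities in the same number of variables. We prove that it does if the weights $q_1\le\dots\le q_n$ satisfy $q_n\le q_1+q_2$ and $q_n+\sum q_i\le1$. The first condition can be relaxed in the presence of a group of symmetries, or if $1/q_n$ is an integer. The proof constructs quasihomogeneous coordinates from the lowest exponents. Examples show that, for the trivial group, the condition $q_n\le q_1+q_2$ is sharp for this construction.
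\end{abstract}
\maketitle

\section*{Introduction}
P.~Berglund, T.~H\"ubsch and M.~Henningson \cite{BHu,BHe} attached to an invertible polynomial $f$ and a group $G$ of its diagonal symmetries a dual pair $(\widetilde f,\widetilde G)$. W.~Ebeling, S.~M.~Gusein-Zade and A.~Takahashi \cite{EGT}, using a map due to M.~Kreuzer \cite{Kr}, proved that the orbifold E-functions of dual pairs are mirror symmetric. For the trivial group their theorem reads
\begin{equation}\label{mirror}
E(f,\{1\})(t,\bar t)=(-1)^nE(\widetilde f,G_{\widetilde f})(t^{-1},\bar t).
\end{equation}
The left hand side makes sense for any germ with an isolated singularity, and it carries the same information as the spectrum of the germ. Such identities are used as a test for mirror symmetry, so one would like to know how strong the test is. If a germ $F$ satisfies \eqref{mirror} in place of $f$, is it a $\mu$-constant deformation of $f$? More generally, is a germ with the spectrum of a quasihomogeneous singularity semi-quasihomogeneous?

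The spectrum of a quasihomogeneous singularity determines its weights. The difficulty is that $F$ is arbitrary: it has no grading, and it need not be non-degenerate with respect to a Newton diagram. In general the spectrum does not determine the topological type even for plane curves \cite{SSS}. According to the recent preprint \cite{OAI}, the topological type in turn does not determine the multiplicity.

Here we answer the question affirmatively for a class of weight systems in any number of variables, with no assumption on the form of $F$ (Theorems~\ref{main} and~\ref{second}). The class includes all invertible polynomials whose exponents lie between $a$ and $2a-2$ for some $a\ge n+1$. It also includes all polynomials $x^a+y^b+z^c$ with $a,b,c\ge4$. There is an equivariant version which allows arbitrary ratios of the weights if the group is large enough.

We do not settle the question in general. The method uses only the exponents less than $1$ in order to construct coordinates, and so it does not reach the Calabi--Yau case $\sum q_i=1$. Moreover, if $q_n>q_1+q_2$ these exponents do not suffice, because a variable can imitate the product of two others (Proposition~\ref{sharp}).

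The closest earlier results known to us characterize monomial objects by numerical data. T.~de~Fernex, L.~Ein and M.~Musta\c t\u a \cite{dFEM} characterized the powers of the maximal ideal, up to integral closure, by the multiplicity and the log canonical threshold. In \cite{MV}, monomial valuations are characterized by equality in the Demailly--Pham inequality. T.~J\"arvilehto \cite{Ja} recovered the type of a simple complete ideal in two variables from its jumping numbers. We use the relation between small exponents and resolutions \cite{Va,Sa1,Bu,BS}. The last step of our proof is the criterion of M.~Furuya and M.~Tomari \cite{FT}, for which we recall the short argument.

\section{Weights and symmetries}
Throughout, $n\ge2$, $\OO=\CC\{x_1,\dots,x_n\}$, and $\mm$ is the maximal ideal of $\OO$. Let $f$ be a quasihomogeneous polynomial of degree $1$ with an isolated singularity at the origin and with rational weights
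\[
0<q_1\le q_2\le\dots\le q_n .
\]
We put $\sigma:=q_1+\dots+q_n$. The {\em weight} of a monomial $x^k$ is $\sum k_iq_i$. The Milnor number of $f$ is $\mu(f)=\prod(1/q_i-1)$.

The polynomial $f$ is {\em invertible} if it has $n$ monomials and their matrix of exponents is non-degenerate. After rescaling and renumbering the variables, it is then a sum, in disjoint sets of variables, of polynomials
\[
x_1^{a_1}x_2+\dots+x_{m-1}^{a_{m-1}}x_m+x_m^{a_m}
\quad\text{and}\quad
x_1^{a_1}x_2+\dots+x_{m-1}^{a_{m-1}}x_m+x_m^{a_m}x_1 .
\]
The transpose $\widetilde f$ is given by the transposed matrix, and $G_f$ denotes the group of all diagonal symmetries of $f$; see \cite{EGT}.

\begin{definition}
A germ $F\in\OO$ has {\em $q$-order at least one} in local coordinates $y_1,\dots,y_n$ if $\sum k_iq_i\ge1$ for each monomial $y^k$ of $F$. It is {\em semi-quasihomogeneous with the weights $q_i$} if, in addition, the sum $F_0$ of its terms of weight $1$ has an isolated singularity.
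\end{definition}

Let $G$ be a finite group of diagonal symmetries of $f$. A germ $h$ {\em has the character} $\chi$ if $h(\gamma x)=\chi(\gamma)h(x)$ for all $\gamma\in G$. Let $\chi_i$ be the character of $x_i$.

\begin{definition}
The pair $(f,G)$ is {\em balanced} if, for each $i$, the monomials of degree at least two with character $\chi_i$ and weight less than $q_i$ are all powers of one variable. This variable may depend on $i$.
\end{definition}

\begin{remark}\label{balanced}
The pair $(f,\{1\})$ is balanced if and only if $q_n\le q_1+q_2$. If $G$ contains the group of scalar matrices of order $k$, then the inequality $q_n\le kq_1+q_2$ is sufficient. Indeed, a non-linear monomial with character $\chi_i$ then has degree at least $k+1$. Unless it is a power of $x_1$, its weight is at least $kq_1+q_2$.
\end{remark}

\section{E-functions of isolated singularities}
Let $F\in\mm^2$ have an isolated singularity, and let $A_F=\OO/(\partial F/\partial x_1,\dots,\partial F/\partial x_n)$ be its Milnor algebra. We identify $A_F$ with $\Omega^n/dF\wedge\Omega^{n-1}$ by means of $dx_1\wedge\dots\wedge dx_n$. The Gauss--Manin connection defines a decreasing filtration $V^\bullet$ on this space, indexed by rational numbers \cite{Va,SS}. The {\em exponents} of $F$ are the numbers $\alpha$, counted with the multiplicities $\dim\Gr_V^\alpha A_F$. They lie in $(0,n)$ and are symmetric about $n/2$. The numbers $e^{2\pi\sqrt{-1}\alpha}$ are the eigenvalues of the monodromy. We write
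\[
\Sp(F)(s):=\sum_\alpha\dim\Gr_V^\alpha A_F\cdot s^\alpha .
\]

\begin{definition}
The {\em E-function} of $F$ is
\[
E(F,\{1\})(t,\bar t):=(-1)^n(\bar t/t)^{-n/2}\,\Sp(F)(\bar t/t).
\]
If $F$ is $G$-invariant, then $G$ preserves $V^\bullet$. The {\em equivariant E-function} is obtained by replacing $\dim\Gr_V^\alpha A_F$ by the class of $\Gr_V^\alpha A_F$ in the representation ring of $G$.
\end{definition}

For the quasihomogeneous polynomial $f$, the space $\Gr_V^\alpha A_f$ is the part of $A_f$ of weight $\alpha-\sigma$. So the definition of $E(f,\{1\})$ agrees with that of \cite{EGT}. For invertible $f$, Kreuzer's map takes the decomposition by characters of $G$ to the decomposition of $G_{\widetilde f}$ into cosets of $\widetilde G$.

Choose an embedded resolution $\pi$ of $\{F=0\}$ which is an isomorphism outside the origin. For an exceptional divisor $D$, put
\[
N_D:=\ord_DF,\qquad k_D:=1+\ord_D\pi^*(dx_1\wedge\dots\wedge dx_n).
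\]
For $h\in\OO$ and a real number $\alpha$, put
\[
a(h):=\min_D\frac{k_D+\ord_Dh}{N_D},\qquad I_\alpha:=\{h\in\OO\mid a(h)\ge\alpha\}.
\]
For $0<\alpha\le1$, the ideal $I_\alpha$ is the multiplier ideal of $F$ with the coefficient $\alpha-\varepsilon$, where $\varepsilon>0$ is small.

\begin{proposition}[Varchenko \cite{Va}, M.~Saito \cite{Sa1}; see also \cite{Bu,BS}]\label{V}
For $0<\alpha\le1$, the ideal $I_\alpha$ is the preimage of $V^\alpha A_F$ in $\OO$. In particular, $\OO/I_\alpha\cong A_F/V^\alpha A_F$.
\end{proposition}

\begin{proposition}[A'Campo \cite{AC}]\label{AC}
For $m\ge1$, the Lefschetz number of the $m$-th power of the monodromy of $F$ is $\sum N_D\,\chi(D^\circ)$. The sum runs over the exceptional divisors $D$ with $N_D\mid m$, and $D^\circ$ is the part of $D$ lying on no other component of the total transform.
\end{proposition}

Each $N_D$ is at least the multiplicity of $F$. So if this Lefschetz number is non-zero, the multiplicity of $F$ is at most $m$.

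\section{Main theorem}
In this section $F\in\mm^2$ is an arbitrary germ in the $n$ variables $x_i$ with an isolated singularity.

\begin{theorem}\label{main}
Let $(f,G)$ be balanced and let $\sigma+q_n\le1$. Assume that $F$ is $G$-invariant and that $\Gr_V^\alpha A_F\cong\Gr_V^\alpha A_f$ as representations of $G$ for all $\alpha<\sigma+q_n$.
\begin{enumerate}
\item There are local coordinates $y_1,\dots,y_n$, with the characters $\chi_1,\dots,\chi_n$, in which $F$ has $q$-order at least one.
\item If also $\mu(F)=\mu(f)$, then $F$ is semi-quasihomogeneous with the weights $q_i$ in these coordinates. After this coordinate change, it is connected to $f$ by a $\mu$-constant family of $G$-invariant germs.
\end{enumerate}
In particular, both conclusions hold if $F$ and $f$ have the same equivariant E-function.
\end{theorem}

If the largest weight is the reciprocal of an integer, it need not satisfy the balancing condition.

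\begin{theorem}\label{second}
Assume that $1/q_n\in\ZZ$, $q_{n-1}\le q_1+q_2$ and $\sigma+q_{n-1}\le1$. If $E(F,\{1\})=E(f,\{1\})$, then in suitable coordinates $F$ is semi-quasihomogeneous with the weights $q_i$ and is connected to $f$ by a $\mu$-constant family.
\end{theorem}

\begin{corollary}\label{unique}
Let $f$ be an invertible polynomial of one of the following kinds:
\begin{enumerate}
\item all the $a_i$ lie in $[a,2a-2]$ for some $a\ge n+1$;
\item $f=x_1^{a_1}+\dots+x_n^{a_n}$ with $a_1\ge\dots\ge a_n\ge n+1$ and $1/a_{n-1}\le1/a_1+1/a_2$.
\end{enumerate}
Then the identity
\[
E(F,\{1\})(t,\bar t)=(-1)^nE(\widetilde f,G_{\widetilde f})(t^{-1},\bar t)
\]
holds if and only if, up to a coordinate change, $F$ is connected to $f$ by a $\mu$-constant family.
\end{corollary}
\begin{proof}
By \eqref{mirror}, the identity means that $E(F,\{1\})=E(f,\{1\})$. The exponents are constant in $\mu$-constant families \cite{Va2}, which gives one implication.

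For the converse, note that in both cases $q_i\le1/(n+1)$ for all $i$, so $\sigma+q_n\le1$. In case (1) each weight has the form $1/a_i$ or $(1-q_j)/a_i$. Therefore
\[
\frac1a\ \ge\ q_i\ \ge\ \frac{1-1/a}{2a-2}=\frac1{2a},
\]
and Theorem~\ref{main} applies with $G=\{1\}$. In case (2) Theorem~\ref{second} applies.
\end{proof}

For $n\le3$, the last inequality in (2) is automatic.

\begin{corollary}
Under the assumptions of Theorem~\ref{main}(2) or of Theorem~\ref{second}, the monodromy of $F$ on the vanishing cohomology has finite order, and the multiplicity of $F$ is $\lceil1/q_n\rceil$.
\end{corollary}
\begin{proof}
The monodromy operator is constant in a $\mu$-constant family. A monomial of weight at least $1$ has degree at least $1/q_n$. Since $F_0$ is not singular along the $y_n$-axis, it contains a monomial $y_n^ky_j$, possibly with $j=n$. Here $kq_n<1$, so $k+1\le\lceil1/q_n\rceil$.
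\end{proof}

For the trivial group, Theorem~\ref{main}(1) fails for every unbalanced ratio of the weights. For an integer $a\ge2$, put $S_a:=\sum_{j=1}^{a-1}s^{j/a}$.

\begin{proposition}\label{sharp}
Let $n\ge3$, and let $w_1\le\dots\le w_n$ be positive integers with $w_n>w_1+w_2$. Let $d\ge w_n+\sum w_i$ be a common multiple of $w_1,\dots,w_n$ and $w_1+w_2$. Put $q_i=w_i/d$, $a_i=d/w_i$, $e=d/(w_1+w_2)$, and
\[
f=\sum_{i=1}^nx_i^{a_i},\qquad
F=\sum_{i=1}^{n-1}x_i^{a_i}+(x_1x_2)^{a_n}+x_n^e .
\]
Then
\begin{equation}\label{diff}
\Sp(F)-\Sp(f)=s\,(S_e-S_{a_n})\prod_{i=3}^{n-1}S_{a_i}.
\end{equation}
In particular, $F$ and $f$ have the same exponents in $(0,1]$. However, there are no coordinates in which $F$ has $q$-order at least one.
\end{proposition}

An example is given by $x^{12}+y^{12}+z^4$ and $x^{12}+y^{12}+x^4y^4+z^6$, with Milnor numbers $363$ and $365$.

\section{Proof}
We first construct coordinates on which the function $a$ is large.

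\begin{proposition}\label{coordinates}
Let $0<\lambda\le1-\sigma$ and put $\lambda_i:=\min(q_i,\lambda)$. Let $F$ be $G$-invariant. Assume the following.
\begin{enumerate}
\item[(a)] $\Gr_V^\alpha A_F\cong\Gr_V^\alpha A_f$ as representations of $G$ for all $\alpha<\sigma+\lambda$.
\item[(b)] For each $i$, the monomials of degree at least two with character $\chi_i$ and weight less than $\lambda_i$ are powers of one variable.
\end{enumerate}
Then $a(1)=\sigma$, and there are local coordinates $y_1,\dots,y_n$ such that $y_i$ has the character $\chi_i$ and $a(y_i)\ge\sigma+\lambda_i$.
\end{proposition}
\begin{proof}
By (a), the smallest exponent of $F$ is $\sigma<1$. Proposition~\ref{V} gives $a(1)=\sigma$, that is, $\min_Dk_D/N_D=\sigma$. Let $h\ne0$, let $k\ge1$, and let $D$ be a divisor on which the minimum defining $a(h)$ is attained. Then
\begin{equation}\label{concave}
a(h^k)\le\frac{k_D+k\ord_Dh}{N_D}
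=k\,a(h)-(k-1)\frac{k_D}{N_D}\le\sigma+k\,(a(h)-\sigma).
\end{equation}

Fix $i$. Put $\chi:=\chi_i$, $I:=I_{\sigma+\lambda_i}$ and $B:=\OO/I$. By Proposition~\ref{V}, $B$ is a non-zero local Artinian algebra with an action of $G$. Let $\nn$ be its maximal ideal.

The partial derivatives of $f$ have the weights $1-q_j>1-\sigma\ge\lambda_i$. So the monomials of weight less than $\lambda_i$ form a basis of $A_f/V^{\sigma+\lambda_i}A_f$. By (a) and Proposition~\ref{V}, their span is isomorphic to $B$ as a representation of $G$. Hence the $\chi$-part of $\nn$ has the dimension
\[
\dim\nn_\chi=r+p .
\]
Here $r$ is the number of indices $j$ with $\chi_j=\chi$ and $q_j<\lambda_i$, and $p$ is the number of the monomials described in (b).

We claim that $\dim(\nn^2)_\chi\ge p$. Let $p>0$, and write these monomials as $x_l^{k_1},\dots,x_l^{k_p}$, with $k_j\ge2$ and $k_jq_l<\lambda_i$. By (a), the character $\chi_l$ occurs in $\Gr_V^{\sigma+q_l}A_F$. Since $\sigma+q_l<1$, Proposition~\ref{V} provides a germ $h$ with the character $\chi_l$ and with $a(h)=\sigma+q_l$. It lies in $\mm$, because $a$ takes the value $\sigma$ on units. By \eqref{concave},
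\[
a(h^{k_j})\le\sigma+k_jq_l<\sigma+\lambda_i ,
\]
so the $h^{k_j}$ are non-zero in $B$. Distinct non-zero powers of a nilpotent element are linearly independent. These powers lie in $(\nn^2)_\chi$, which proves the claim.

It follows that $\dim(\nn/\nn^2)_\chi\le r$. Since $\nn/\nn^2=\mm/(\mm^2+I)$, the image of $I_\chi$ in $(\mm/\mm^2)_\chi$ has codimension at most $r$. All the indices counted by $r$ are less than $i$. So this image has dimension at least $\#\{j\ge i\mid\chi_j=\chi_i\}$.

Now choose $y_n,y_{n-1},\dots,y_1$ in this order. By the last estimate, $y_i$ can be taken in $(I_{\sigma+\lambda_i})_{\chi_i}$ with a linear part independent of those of the $y_j$ with $j>i$ and $\chi_j=\chi_i$. The resulting $n$ linear parts form a basis of $\mm/\mm^2$.
\end{proof}

Suppose that $a(1)=\sigma$. Fix an exceptional divisor $D$ with $k_D/N_D=\sigma$, and put $v:=\ord_D/N_D$. The valuation $v$ vanishes on units, and
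\begin{equation}\label{v}
v(F)=1,\qquad v(h)\ge a(h)-\sigma\quad\text{for all }h\in\OO .
\end{equation}

\begin{proposition}\label{derivative}
Let $y_1,\dots,y_n$ be any local coordinates and put $r_i:=\sigma-\sum_{j\ne i}v(y_j)$. For each multi-index $k$, the derivative $\partial^kF$ with respect to these coordinates satisfies
\begin{equation}\label{der}
v(\partial^kF)\ge1-\sum_{i=1}^nk_ir_i .
\end{equation}
In particular, if $v(y_i)\ge q_i$ for all $i$, then $F$ has $q$-order at least one in these coordinates.
\end{proposition}
\begin{proof}
Let $h\in\OO$ be non-zero. The form
\[
\frac{dh}{h}\wedge\bigwedge_{j\ne i}\frac{dy_j}{y_j}
=\pm\frac{\partial h/\partial y_i}{h\prod_{j\ne i}y_j}\,dy_1\wedge\dots\wedge dy_n
\]
is a product of logarithmic differentials. So its pull-back has at most a simple pole along $D$. The pull-back of $dy_1\wedge\dots\wedge dy_n$ has the order $k_D-1$ along $D$. Therefore
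\[
\ord_D(\partial h/\partial y_i)-\ord_Dh-\sum_{j\ne i}\ord_Dy_j+k_D\ge0,
\]
that is, $v(\partial h/\partial y_i)\ge v(h)-r_i$. Repeated application, starting from $v(F)=1$, gives \eqref{der}.

If $v(y_j)\ge q_j$ for all $j$, then $r_i\le q_i$ for all $i$. If $y^k$ occurs in $F$, then $\partial^kF$ is a unit, and \eqref{der} gives $\sum k_iq_i\ge1$.
\end{proof}

\begin{proposition}[cf.\ Furuya--Tomari \cite{FT}]\label{bezout}
Assume that $F$ has $q$-order at least one in coordinates $y_1,\dots,y_n$, and that $\mu(F)=\mu(f)$. Then $F$ is semi-quasihomogeneous with the weights $q_i$.
\end{proposition}
\begin{proof}
Write $q_i=w_i/d$ with integers $w_i$ and $d$. Let $P_i$ be obtained from $\partial F/\partial y_i$ by the substitution $y_j=z_j^{w_j}$. The order of $P_i$ at the origin is at least $d-w_i$. The ideal $(P_1,\dots,P_n)$ has the colength $\mu(F)\prod w_i=\prod(d-w_i)$.

This colength is at least the product of the orders of the $P_i$, and equality holds only if their initial forms have no common zero besides the origin \cite[Corollary~12.4]{Fu}. So the orders are exactly $d-w_i$, and the initial forms have no such common zero. These forms are obtained from the $\partial F_0/\partial y_i$ by the same substitution. Thus $F_0$ has an isolated singularity.
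\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{coordinates} with $\lambda=q_n$, so that $\lambda_i=q_i$. By \eqref{v}, the resulting coordinates satisfy $v(y_i)\ge q_i$. Proposition~\ref{derivative} gives (1), and Proposition~\ref{bezout} gives the first statement of (2).

Write $q_i=w_i/d$. The family $\tau^{-d}F(\tau^{w_1}y_1,\dots,\tau^{w_n}y_n)$ is $G$-invariant and $\mu$-constant, and it connects $F$ to $F_0$. The $G$-invariant quasihomogeneous polynomials of degree $1$ with an isolated singularity form a Zariski open subset of a vector space. This subset is connected, the Milnor number is constant on it, and it contains $F_0$ and $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
If $q_{n-1}=q_n$, the statement is contained in Theorem~\ref{main}. So let $q_{n-1}<q_n=1/m$.

The geometric monodromy of $f$ multiplies $x_i$ by $e^{2\pi\sqrt{-1}q_i}$. Its $m$-th power has finite order, and its fixed locus is the $x_n$-axis. The polynomial $f$ contains a monomial $x_n^kx_j$. For this monomial $mq_j\in\ZZ$, so $j=n$. Thus the $m$-th power has exactly $m$ fixed points on $\{f=1\}$, and its Lefschetz number is $m$. The Lefschetz numbers are determined by the exponents. By Proposition~\ref{AC}, the multiplicity of $F$ is at most $m$.

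Apply Proposition~\ref{coordinates} with $G=\{1\}$ and $\lambda=q_{n-1}$. Condition (b) holds because $q_{n-1}\le q_1+q_2$. By \eqref{v}, we get coordinates with $v(y_i)\ge\lambda_i$, where
\[
(\lambda_1,\dots,\lambda_n)=(q_1,\dots,q_{n-1},q_{n-1}).
\]
The numbers $r_i$ of Proposition~\ref{derivative} then satisfy
\[
r_i\le q_n-q_{n-1}+\lambda_i\le q_n .
\]
Choose a monomial $y^k$ of $F$ with $\sum k_i\le m$. By \eqref{der},
\[
0=v(\partial^kF)\ge1-\sum k_ir_i\ge1-q_n\sum k_i\ge0 .
\]
So $\sum k_i=m$. Moreover, whenever $k_i>0$ we have $r_i=q_n$ and hence $\lambda_i=q_{n-1}$.

Fix an index $i$ with $k_i>0$. Let $P$ be the derivative of $F$ obtained from $\partial^kF$ by omitting one differentiation with respect to $y_i$. By \eqref{der},
\[
v(P)\ge1-(m-1)q_n=q_n>0 .
\]
Thus $P\in\mm$, and $\partial P/\partial y_i=\partial^kF$ is a unit. Therefore the $y_j$ with $j\ne i$, followed by $P$, are local coordinates. Since $\lambda_i=q_{n-1}$, the values of $v$ on them are at least $q_1,\dots,q_n$ respectively. Propositions~\ref{derivative} and~\ref{bezout} show that $F$ is semi-quasihomogeneous. It is connected to $f$ as in the previous proof.
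\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
We use the following theorem of M.~Saito \cite{Sa2}. Let $F$ be convenient and Newton non-degenerate, and let $\nu$ be the homogeneous function equal to $1$ on its Newton diagram. Then $V^\alpha A_F$ is spanned by the monomials $x^k$ with $\nu(k_1+1,\dots,k_n+1)\ge\alpha$. Moreover, the exponents less than $1$ are the values less than $1$ of $\nu$ on $\ZZ_{>0}^n$, counted with multiplicities.

Put $a=a_1$, $b=a_2$, $c=a_n$ and $T:=1+s+S_a+S_b$. The plane curve singularity $C=x_1^a+x_2^b+(x_1x_2)^c$ is non-degenerate. Since $1/c>1/a+1/b$, its diagram has two edges, and its function $\nu$ is given by
\[
\nu_C(l+j,l)=\frac lc+\frac ja,\qquad
\nu_C(l,l+j)=\frac lc+\frac jb\qquad(l,j\ge0).
\]
By Kouchnirenko's formula \cite{Ko}, $\mu(C)=(c-1)(a+b)+1$. It follows that
\[
\Sp(C)=S_c\,T+s .
\]
Indeed, both sides are symmetric about the exponent $1$, have the same terms with exponents less than $1$, and have the same value at $s=1$.

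Put $X=s^{1/a}$ and $Y=s^{1/b}$, so that $XY=s^{1/e}$. Then
\[
S_a=\frac{X-s}{1-X},\quad S_b=\frac{Y-s}{1-Y},\quad
S_e=\frac{XY-s}{1-XY},\quad T=\frac{(1-s)(1-XY)}{(1-X)(1-Y)} .
\]
These formulas give $S_aS_b=S_e\,T+s$. The spectrum is multiplicative for sums in disjoint variables \cite{Va,SS}. Hence
\[
\Sp(F)=(S_cT+s)\,S_e\prod_{i=3}^{n-1}S_{a_i},\qquad
\Sp(f)=(S_eT+s)\,S_c\prod_{i=3}^{n-1}S_{a_i},
\]
which proves \eqref{diff}.

Let $I:=I_{\sigma+q_n}$; note that $\sigma+q_n\le1$. Let $r$ be the number of indices $j$ with $q_j=q_n$. The germ $F$ is non-degenerate, with
\[
\nu(k)=\nu_C(k_1,k_2)+\sum_{j=3}^{n-1}q_jk_j+(q_1+q_2)k_n .
\]
Thus $\nu(1,\dots,1)=\sigma$. Raising the $j$-th entry of $(1,\dots,1)$ by one increases $\nu$ by $q_j$ if $j<n$, and by $q_1+q_2<q_n$ if $j=n$. The Jacobian ideal of $F$ lies in $\mm^2$. By Saito's theorem and Proposition~\ref{V}, the image of $I$ in $\mm/\mm^2$ has dimension $r-1$.

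Suppose that $F$ has $q$-order at least one in coordinates $y_1,\dots,y_n$. By Proposition~\ref{V}, the ideal $I$ does not depend on the resolution. Choose a resolution containing the divisor $D$ of the blow-up with the weights $w_i$ in these coordinates. Then $k_D=d\sigma$ and $N_D\ge d$. So $I$ is contained in the ideal $I'$ generated by the monomials in $y$ of weight at least $q_n$.

By Proposition~\ref{V} and \eqref{diff}, the ideals $I$ and $I'$ have the same colength, and therefore $I=I'$. But the image of $I'$ in $\mm/\mm^2$ has dimension $r$. This contradiction completes the proof.
\end{proof}

\end{document}
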